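\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}

\begin{document}
\title[Defects in zero range process]
{Defects of arbitrary classes in the
$\boldsymbol{U_q(A^{(1)}_n)}$ zero range process}
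\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine the large volume limit of the stationary state of the
$U_q(A^{(1)}_n)$ zero range process on a ring, conditioned on the positions of
finitely many defect particles.
The rank $n$ is arbitrary, any set of classes may serve as defects,
the ensemble is canonical, and the whole joint law of the other particles is obtained.
The formulas of Kuniba and Mangazeev are the one-site marginals in the case
$n=2$ with first class defects.
We also answer two questions they left open, by explaining their sum rule
and finding the asymptotics of the partition function with two fugacities.

\section{Introduction}\label{sec1}

In a zero range process (ZRP) particles leave a site at rates that do not depend on
the rest of the lattice \cite{S,EH}.
The $U_q(A^{(1)}_n)$ ZRP \cite{KMMO} is an integrable example with $n$ classes of particles.
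For $n=1$ it is Povolotsky's model \cite{P}, whose stationary state is factorized.
For $n\ge 2$ factorization fails, and Kuniba and Okado \cite{KO1,KO2} expressed the
stationary probabilities on a ring of $L$ sites as traces of products of $q$-boson operators.

Kuniba and Mangazeev \cite{KM} analyzed these traces as $L\to\infty$ for $n=2$.
They pinned finitely many first class particles as defects,
put the second class particles in a grand canonical ensemble,
and computed the distribution of the latter at a single site.
This gave the density and current profiles.
Agreement with the stationary state at fixed particle numbers
was supported there by numerics and a heuristic argument.

Our main result, Theorem \ref{th:main}, removes four restrictions of \cite{KM}.
It holds for every $n$.
It allows any set of classes to be defects, the other (bulk) classes having positive densities.
It concerns the canonical ensemble.
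It gives the joint law of all bulk classes at any number of sites.
The limit is the output of an explicit network of queues on $\Z$,
and the theorem also gives the asymptotic probability of each defect configuration.

Two cases have closed forms.
When the defects are the lowest classes, the limit is generated by finite Markov chains
(Theorem \ref{th:low}). This proves the formulas of \cite{KM} in the canonical ensemble.
It also explains why the bulk loses exactly as many particles as there are defects,
and extends this fact from the mean to all cumulants (Proposition \ref{pr:sum}).
When the defects lie above a bulk class, the expansion used in \cite{KM} is no longer finite,
and the answer is different: the defects stay together with positive probability,
and the density deviation decays as the inverse square root of the distance
(Theorem \ref{th:up}).
The partition function with two fugacities proposed in \cite[Sec.~8]{KM}
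is treated in Proposition \ref{pr:Z}. It has a phase transition.

The method owes much to earlier work.
Multiline queues go back to Ferrari and Martin \cite{FM}, and to \cite{KMO} for the ZRP at $q=\mu=0$.
Martin \cite{Ma} introduced queues with rejected services, derived them from the matrix product
for the multi-type exclusion process, and passed from the ring to $\Z$ by a coupling.
Section \ref{ss:queue} adapts his construction, including the marks.
The stationary measures of the case $\mu=0$ have been described by tableaux on the ring
\cite{AMM} and by queue vertex models on the ring and the line \cite{ANP}.
Bound states and algebraic profiles around second class particles were found in \cite{DJLS}
for the totally asymmetric exclusion process.
The continuous big $q$-Hermite polynomials were applied to exclusion processes in \cite{U,T}.
That Mallows laws are preserved by such systems is a familiar principle; see \cite{GO,BB}.
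The additional difficulty here is that we condition on an event whose probability vanishes
as a power of $L$, in a network where critical and stable queues feed one another.

Section \ref{sec2} defines the model and Section \ref{sec3} describes its stationary states.
The problem is formulated in Section \ref{sec4}.
The results are stated in Section \ref{sec5}, proved in Section \ref{sec6}
and discussed in Section \ref{sec7}.
Appendix \ref{app} proves three lemmas.

We assume $0<q<1$ and $0\le \mu<1$ throughout.
We write $(z)_j=\prod_{i=0}^{j-1}(1-zq^i)$, and $\binom{j}{i}_q$ for the $q$-binomial.
For arrays $\alpha,\beta$ we set
\[
|\alpha|=\sum_a\alpha_a,\qquad \alpha^+_a=\sum_{b>a}\alpha_b,\qquad
\varphi(\alpha,\beta)=\sum_{a<b}\alpha_a\beta_b,\qquad
[\alpha]=\frac{(q)_{|\alpha|}}{\prod_a (q)_{\alpha_a}}.
\]
For a sequence $S$ we put $S(i,j]=S_{i+1}+\cdots+S_j$.
The positive constants $C,c$ may change from line to line.

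\section{$U_q(A^{(1)}_n)$ zero range process}\label{sec2}

A configuration is $\sigma=(\sigma_i)_{i\in\Z_L}$, where the component $\sigma_{i,a}$ of
$\sigma_i\in\Z_{\ge0}^n$ counts the class $a$ particles at site $i$.
From a site in state $\alpha$, a batch $0\neq\gamma\le\alpha$ jumps one step to the right or to the left
at rates that are constant multiples of
\[
\mu^{|\gamma|-1}q^{\varphi(\alpha-\gamma,\gamma)}w(\gamma|\alpha),\quad
q^{\varphi(\gamma,\alpha-\gamma)}w(\gamma|\alpha),\quad\text{where }\;
w(\gamma|\alpha)=\frac{(q)_{|\gamma|-1}}{(\mu q^{|\alpha|-|\gamma|})_{|\gamma|}}
\prod_a\binom{\alpha_a}{\gamma_a}_{\!q}.
\]
The sector $m=(m_1,\ldots,m_n)=\sum_i\sigma_i$ is conserved.
Each sector has a unique stationary law $\PP_L$, with expectation $\EE_L$.
It does not depend on the two constants and is shared by the homogeneous
discrete time process \cite{KMMO}.
We put $N_a=m_1+\cdots+m_a$ and $N_0=0$.

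Two operations give the process with $n-1$ classes, and hence map stationary laws to
stationary laws.
One is {\em merging} the classes $a$ and $a+1$, by the $q$-Vandermonde identity.
The other is {\em erasing} class $n$. Indeed the rates are derivatives of the weights
$\Phi^{(n)}_q$ of \cite[Sec.~2]{KO2}, which factor as $\Phi_q^{(n-1)}\Phi_q^{(1)}$,
and the second factor sums to $1$ over $\gamma_n$.

The one-class quantities we need are
\begin{align*}
g_j=\frac{(\mu)_j}{(q)_j},\qquad
\Lambda(y)=\sum_{j\ge0}g_jy^j=\frac{(\mu y)_\infty}{(y)_\infty},\qquad
\pi_{y,\mu}(j)=\frac{g_jy^j}{\Lambda(y)}\qquad(0\le y<1).
\end{align*}
We abbreviate $\pi_{y,\mu}$ to $\pi_y$ and denote its mean and variance by $\rho(y)$ and $v(y)$.
The function $\rho$ is an increasing bijection from $[0,1)$ to $[0,\infty)$.
Let $Z_L(N)$ be the coefficient of $y^N$ in $\Lambda(y)^L$.
For fixed $N$ one has $Z_L(N)\sim (g_1L)^N/N!$.

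\section{Stationary states}\label{sec3}

\subsection{Matrix product formula}
The $q$-bosons act on the basis $|u\rangle$, $u\ge0$, by
\[
\bb|u\rangle=|u+1\rangle,\qquad \bc|u\rangle=(1-q^u)|u-1\rangle,\qquad
\bk|u\rangle=q^u|u\rangle,
\]
so that $\bc\bk=q\bk\bc$.
For the pairing $\langle u|u'\rangle=\delta_{u,u'}(q)_u$, the transpose of $\bb$ is $\bc$.
Set $X^{(1)}_j=g_j$ and
\begin{equation}\label{X}
X^{(n)}_\alpha=g_{|\alpha|}[\alpha]\sum_{l\in\Z^{n-1}_{\ge0}}X^{(n-1)}_l\otimes
\bigotimes_{a=1}^{n-1}\bb^{l_a}\bk^{\alpha_a^+}\bc^{\alpha_a}.
\end{equation}

\begin{theorem}[{Kuniba and Okado \cite[Secs.~3.2, 4.3]{KO2}}]\label{th:KO}
If all $m_a\ge1$, then $\PP_L(\sigma)$ is proportional to
$\Tr(X^{(n)}_{\sigma_1}\cdots X^{(n)}_{\sigma_L})$.
\end{theorem}

We have dropped from \cite{KO2} a power of $\mu$ that is constant on each sector.
The case $\mu=0$ then follows by continuity.

\subsection{Queueing representation}\label{ss:queue}

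A {\em marked line} on $\Z_L$ or $\Z$ has a row of $S_i\ge0$ {\em slots} at each site $i$,
and each slot carries a {\em mark} $\xi\in\Z_{\ge0}$.
Random marks are always independent with $\mathrm{Prob}(\xi\ge j)=q^j$.
Given numbers $A_i\ge0$ of {\em arrivals}, a queue runs along the line from right to left.
It enters site $i$ with length $M_i\ge0$ and meets the slots there one by one.
A slot is {\em used} if the current length exceeds its mark, and the length then drops by one.
If $D_i$ slots are used, the queue leaves the site with length
\[
M_{i-1}=M_i-D_i+A_i .
\]
We place $M_i$ on the {\em bond} $i$, between the sites $i$ and $i+1$.
A sequence of lengths obeying these rules everywhere is a {\em trajectory}.

The rules are monotone: a longer queue with more arrivals stays longer and uses
every slot that the shorter one uses.
As in \cite{Lo}, start the queue empty at the bond $J$ and let $J\to\infty$,
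extending the data periodically in the case of $\Z_L$.
The limit, when finite, is the {\em minimal trajectory}.
It lies below every trajectory with the same or more arrivals.

\begin{lemma}\label{le:one}
On $\Z_L$, fix $A$ and $S$ with $\delta=|S|-|A|\ge1$.
The minimal trajectory exists, and all trajectories use the same slots.
For random marks the number $\nu$ of trajectories satisfies
$\mathrm{Prob}(\nu>j)=q^{\delta j}$. Thus $\nu$ has mean $(1-q^\delta)^{-1}$.
\end{lemma}

\begin{proof}
Each step is a nondecreasing map that does not increase distances.
So is the map $\Phi$ for one turn around the ring, and $\Phi(u)=u-\delta$ for large $u$.
Hence the fixed points of $\Phi$ form a nonempty finite interval.
The distance between two trajectories is monotone and periodic, hence constant,
so they use the same slots.
A trajectory $M$ is minimal when $M-1$ is not a trajectory.
This condition does not involve the marks of the $\delta$ unused slots.
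Given the minimal $M$, including its values between slots, the overshoots $\xi-M$ at those slots
are therefore independent random marks.
Finally $M+j$ is a trajectory exactly when they are all at least $j$.
\end{proof}

A {\em network} consists of $n$ marked lines $S^1,\ldots,S^n$ and one queue $(a,b)$ for each
$1\le a<b\le n$.
This queue runs along line $b$ and has lengths $M^{a,b}_i$.
It uses $D^{a,b}_i$ slots at site $i$, and its arrivals are $D^{a,b-1}_i$, where $D^{a,a}=S^a$.
A {\em solution} is a choice of trajectories with
$M^{1,b}\le\cdots\le M^{b-1,b}$ for all $b$.
The {\em class} of a slot in line $b$ is the least $a$ such that $(a,b)$ uses it, or $b$ if there is none.
We call $M^{a,b}-M^{a-1,b}$ the {\em class $a$ content} of line $b$, with $M^{0,b}=0$.
The {\em output} $\sigma_{i,a}$ is the number of class $a$ slots at site $i$ of line $n$.

Let $\bP_L$ be the law of independent lines on $\Z_L$ with random marks, in which
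$|S^b|=N_b$ and $S^b$ has probability $Z_L(N_b)^{-1}\prod_ig_{S^b_i}$.
Let $\bW_L$ be $\bP_L$ times the counting measure on solutions.

\begin{proposition}\label{pr:queue}
If $m_2,\ldots,m_n\ge1$, then
\begin{align}
\Tr(X^{(n)}_{\sigma_1}\cdots X^{(n)}_{\sigma_L})
&=\bW_L(\mathrm{output}=\sigma)\prod_{b=1}^nZ_L(N_b),\label{trW}\\
\text{total mass of }\bW_L&=\prod_{1\le a<b\le n}(1-q^{N_b-N_a})^{-1}.\label{mass}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $n$. Fix $S^n$ and a solution on the first $n-1$ lines with output $l$.
The class $1$ content of line $n$ is a trajectory with arrivals $l_{i,1}$.
Given this trajectory, the overshoots at its unused slots are independent random marks.
The class $2$ content is an arbitrary trajectory for these slots and marks with arrivals $l_{i,2}$,
and so on.
Class $a$ thus has $m_a$ arrivals and meets the $N_n-N_{a-1}$ slots of classes $\ge a$.
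Lemma \ref{le:one} gives (\ref{mass}).

With content $u$, a slot is used with probability $1-q^u$ and unused with probability $q^u$.
So arrivals, used slots and unused slots act as $\bb$, $\bc$ and $\bk$.
Summing over the orders of the slots at a site with output $\alpha$ gives the operator
$\binom{\alpha_a+\alpha^+_a}{\alpha_a}_q\bb^{l_{i,a}}\bk^{\alpha_a^+}\bc^{\alpha_a}$.
The product of these binomials over $a$ is $[\alpha]$, and $\bP_L$ supplies $g_{|\alpha|}$.
The sum over periodic contents is the trace. This is the recursion (\ref{X}).
\end{proof}

\subsection{Partition function with two fugacities}
For $n=2$ and $0<x,y<1$, let $\mathcal Z_L(x,y)$ be the sum of
$x^{m_1}y^{m_2}\Tr(X^{(2)}_{\sigma_1}\cdots X^{(2)}_{\sigma_L})$ over all configurations with
$m_2\ge1$. Its asymptotics were left open in \cite[Sec.~8]{KM}.

\begin{proposition}\label{pr:Z}
As $L\to\infty$,
\[
\mathcal Z_L(x,y)\sim
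\begin{cases}
\Lambda(x/y)^L\Lambda(y)^L & x<y^2,\\
\frac12\Lambda(y)^{2L} & x=y^2,\\
\displaystyle\frac{\Lambda(\sqrt x)^{2L}}{\sqrt{4\pi v(\sqrt x)L}}
\sum_{j\ge1}\frac{(y/\sqrt x)^j}{1-q^j} & x>y^2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $y_1y_2=x$ with $0<y_1,y_2<1$.
Let $\Delta$ be a sum of $L$ variables of law $\pi_{y_2}$ minus a sum of $L$ variables of law
$\pi_{y_1}$, all independent. Proposition \ref{pr:queue} gives
\[
\mathcal Z_L(x,y)=\Lambda(y_1)^L\Lambda(y_2)^L
\sum_{j\ge1}\frac{(y/y_2)^j}{1-q^j}\,\mathrm{Prob}(\Delta=j).
\]
For $x\le y^2$ take $y_2=y$ and apply the central limit theorem.
For $x>y^2$ take $y_1=y_2=\sqrt x$. By the local limit theorem,
$\sqrt{4\pi vL}\,\mathrm{Prob}(\Delta=j)$ is uniformly bounded and tends to $1$ for each $j$.
\end{proof}

For $x>y^2$ the number of second class particles therefore stays finite as $L\to\infty$.
Defects above the bulk arise here spontaneously.

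\section{Defects in the canonical ensemble:\\ Formulation of the problem}\label{sec4}

\subsection{Defect and bulk classes}
Let $L\to\infty$ along sectors with all $m_a\ge1$.
We assume that each class $a$ is either a {\em defect} class, with $m_a$ fixed, or a
{\em bulk} class, with $m_a/L$ tending to a finite positive limit.
Put $\rho_a=\lim N_a/L$ and define $y_a$ by $\rho(y_a)=\rho_a$.

A {\em block} is a maximal interval of defect classes.
The block containing class $1$ is the {\em lower block} $\{1,\ldots,k\}$, with $k=0$ if there is none.
The others are {\em upper blocks}.
Let $p$ be their number and $\cE$ the set of their largest elements. Set
\[
c_L=Z_L(N_k)L^p .
\]
The system is {\em reduced} if every block is a single class.
Merging each block turns any system into a reduced one with the same bulk classes and the same $c_L$.

A {\em defect configuration} $d$ specifies numbers $d_{i,a}\ge 0$ for $1\le i\le s$ and
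all defect classes $a$, with $\sum_id_{i,a}=m_a$. We put $d_{i,a}=0$ at the other sites.
Let $\cD(d)$ be the event that $\sigma_{i,a}=d_{i,a}$ for $1\le i\le s$ and all defect classes $a$.
Our problem is to find the limit of $\PP_L(\,\cdot\,|\,\cD(d))$.
Write $\bar d$ for the configuration with each block merged, and set
\[
\cM(d)=\prod_{B}\Bigl(\frac{1}{[m^B]}\,q^{\sum_{i<j}\varphi(d^B_i,d^B_j)}\prod_i[d^B_i]\Bigr),
\]
where $B$ runs over the blocks, $m^B=(m_a)_{a\in B}$ and $d_i^B=(d_{i,a})_{a\in B}$.

\subsection{Network on the infinite lattice}
Let $\bP$ be the law of lines on $\Z$ with random marks and independent $S^b_i$ of law $\pi_{y_b}$.
For $0<y<1$ define $\psi_u$ and $H_u$ by
\[
\sum_{u\ge0}\psi_uz^u=\frac{(\mu yz)_\infty}{(z)_\infty^2},\qquad H_u=(q)_u\psi_u .
\]
Let $T(u,u')$ be the coefficient of $|u\rangle$ in
$\Lambda(y)^{-2}\Lambda(y\bb)\Lambda(y\bc)|u'\rangle$.
If $A_i$ and $S_i$ are independent of law $\pi_y$, this is the probability that a queue entering site $i$
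with length $u'$ uses all slots and leaves with length $u$.
Lemma \ref{le:T} will show that
\begin{equation}\label{inv}
\sum_{u'}T(u,u')\psi_{u'}=\psi_u,\qquad \sum_uH_uT(u,u')=H_{u'} .
\end{equation}

Let $\bQ$ be the product of the following measures.
\begin{itemize}
\item[(Q1)] If $k\ge1$, the lines $b<k$ are empty, and line $k$ has $N_k$ slots with weight $\prod_ig_{S_i^k}$.

\item[(Q2)] For $e\in\cE$, the lines $e-1$ and $e$ come with a trajectory $M=M^{e-1,e}$ that
leaves exactly $m_e$ slots unused.
On the event that these slots lie in $(i,j]$, the two marked lines on $(i,j]$ and the integer $M_j$ have density
\[
C_e\,H_{M_i}\psi_{M_j},\qquad C_e=\frac{(1-q^{m_e})(q)_\infty^3}{v(y)(\mu y)_\infty^2},
\qquad y=y_{e-1}=y_e,
\]
with respect to $\bP$ times the counting measure.

\item[(Q3)] All other lines have their law under $\bP$.
\end{itemize}
The measures in (Q2) are consistent by (\ref{inv}).
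They are finite, since $H_u,\psi_u=O(u+1)$ and an unused slot bounds $M_i$ and $M_j$ by the sum of
the slot numbers and marks in $(i,j]$.
So $\bQ$ is a translation invariant $\sigma$-finite measure.

Call the queue $(a,b)$ {\em stable} if $\rho_a<\rho_b$ and {\em critical} otherwise.
In a reduced system the critical queues are exactly those in (Q2).
We give the stable queues their minimal trajectories, in order of increasing $b$.
They are finite $\bQ$-almost everywhere by Lemma \ref{le:ren}.
This defines the output $\sigma$ under $\bQ$.

\section{Large volume limit: Results}\label{sec5}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $n$, the set of defect classes and the configuration $d$ be arbitrary.
Let $\bar\bQ$ be the measure $\bQ$ of the reduced system.
Then $0<\bar\bQ(\cD(\bar d))<\infty$.
For every function $F$ of at most polynomial growth of the bulk occupation numbers
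at finitely many sites,
\begin{equation}\label{main}
\lim_{L\to\infty}c_L\,\EE_L\bigl[F\,{\bf 1}_{\cD(d)}\bigr]=\cM(d)\int_{\cD(\bar d)}F\,d\bar\bQ .
\end{equation}
In particular, the law of the bulk under $\PP_L(\,\cdot\,|\,\cD(d))$ converges locally, with all moments, to
$\bar\bQ(\,\cdot\,|\,\cD(\bar d))$.
\end{theorem}

We write $\langle F\rangle_d$ for the limiting conditional expectation.
Densities, currents and their correlations are all covered.
They depend only on $\bar d$, so the bulk does not distinguish the classes within a block.
Taking $F=1$ shows that $\PP_L(\cD(d))$ has exact order $L^{-N_k-p}$.
Each particle of the lower block costs one factor $L^{-1}$, and so does an entire upper block.
Without defects $\bar\bQ=\bP$, and the theorem identifies the local limit of $\PP_L$ itself.

\subsection{Defects below the bulk}
Suppose $p=0$ and $1\le k<n$, and let $d_i$ now denote the total number of defects at site $i$.
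The $q$-Hahn weights
\[
\phi(l|u)=y^l\frac{(\mu)_l(y)_{u-l}}{(\mu y)_u}\binom{u}{l}_{\!q}\qquad(0\le l\le u)
\]
sum to $1$ over $l$ \cite{P}.
For a sequence $d$ with finite support in $i\ge1$, define a random pair $(d',U)=\Gamma_y(d)$ as follows.
Put $M_i=d'_i=0$ for $i\le0$.
For $i=1,2,\ldots$ choose $d'_i$ with probability $\phi(d'_i|M_{i-1})$ and set
$M_i=M_{i-1}-d'_i+d_i$.
Given $M$, choose the $U_i$, $i\in\Z$, independently with the laws
\[
\pi_{\,q^{M_i-d_i}y,\;q^{d_i}\mu}.
\]
Since $\phi(0|u)<1$ for $u\ge1$, the chain $M$ is eventually absorbed at $0$.
Hence $d'$ has finite support and $|d'|=|d|$.

\begin{theorem}\label{th:low}
Put $d^n=d$ and $(d^{b-1},U^b)=\Gamma_{y_b}(d^b)$ successively for $b=n,\ldots,k+1$.
The limiting law of the bulk is that of the output of the network with lines
$U^{k+1},\ldots,U^n$, new random marks and minimal trajectories.
For each $a>k$, the process $(\sigma_{i,k+1}+\cdots+\sigma_{i,a})_{i\in\Z}$ has the law of $U$ in $\Gamma_{y_a}(d)$.
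\end{theorem}

For $n=k+1$ the bulk is simply $U$.
The probability that $M_r=u$ is, by its definition, the function $G_{0,u}(d_1,\ldots,d_r)$ of \cite{KM}.
Hence for $r\ge1$
\[
\mathrm{Prob}(U_r=j)=y^j\frac{(q^{d_r}\mu)_j(y)_\infty}{(q)_j(\mu y)_\infty}
\sum_u q^{j(u-d_r)}\frac{(\mu y)_u}{(y)_{u-d_r}}G_{0,u}(d_1,\ldots,d_r),
\]
while the $U_r$ with $r\le0$ are independent of law $\pi_y$.
These are the one-site laws in the three main theorems of \cite[Sec.~6.1]{KM}.
The density and current formulas there thus hold in the canonical ensemble,
and for any $n$ they apply to each partial sum of bulk classes.

\begin{proposition}\label{pr:sum}
Let $E_y$ be the expectation for $\Gamma_y(d)$ and put $S_i=U_i+d_i$.
For $R\ge0$ and $0<z<1/y$,
\begin{equation}\label{gf}
E_y\bigl[z^{S(0,R]}\bigr]=\Bigl(\frac{\Lambda(zy)}{\Lambda(y)}\Bigr)^{R}
E_{zy}\Bigl[z^{M_R}\frac{(\mu y)_{M_R}}{(\mu zy)_{M_R}}\Bigr].
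\end{equation}
Every cumulant of $S(0,R]$ equals its defect-free value up to $O(\re^{-cR})$.
\end{proposition}

The first cumulant gives $\sum_r(E_yU_r-\rho(y))=-\sum_rd_r$.
This is the sum rule for which \cite[Sec.~6.1]{KM} asked for an explanation.
The reason is that, apart from a boundary term, the fugacity enters the conditional law only through
$\prod_i\pi_y(S_i)$, just as it does without defects.
Pinning the defects therefore does not bias the total number of particles, defects included.

\subsection{Defects above the bulk}
Let $n=2$, with class $1$ the bulk and $d_i$ second class defects at site $i$.
Put $y=y_1$, $|\psi\rangle=\sum_u\psi_u|u\rangle$, $\langle\psi|=\sum_u\psi_u\langle u|$ and
\[
Y_{t,d}=\pi_y(t+d)\binom{t+d}{d}_{\!q}\frac{\Lambda(y\bb)}{\Lambda(y)}\,\bk^d\bc^t .
\]

\begin{theorem}\label{th:up}
For $i\le0$ and $j\ge s$, with $C_2$ as in {\rm (Q2)},
\begin{equation}\label{upmp}
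\lim_{L\to\infty}L\,\PP_L\bigl(\sigma_r=(t_r,d_r)\text{ for }i<r\le j\bigr)
=C_2\langle\psi|Y_{t_{i+1},d_{i+1}}\cdots Y_{t_j,d_j}|\psi\rangle .
\end{equation}
Whatever the number and the positions of the defects,
\begin{equation}\label{alg}
\langle\sigma_{r,1}\rangle_d-\rho(y)\sim\pm\sqrt{\frac{v(y)}{\pi|r|}}\qquad(r\to\pm\infty).
\end{equation}
\end{theorem}

By merging and erasing, this applies for any $n$ with $k=0$ and $p=1$ to the sum of the classes below the block.

\section{Derivation of main results}\label{sec6}

\subsection{Preliminary}
The three lemmas of this subsection are proved in Appendix \ref{app}.
Let $T^t(u,u';N)$ be the part of the $t$-site probability $T^t(u,u')$ on which $\sum_i(A_i+S_i)=N$.
Put $\kappa=(\mu y)_\infty/(q)_\infty$.

\begin{lemma}\label{le:T}
The following hold uniformly for $y$ in compact subsets of $(0,1)$.

{\rm (i)} The relations (\ref{inv}) hold, $\psi_u$ is positive and increasing, and
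$H_u=\kappa u+\mathrm{const}+O(\re^{-cu})$.

{\rm (ii)} $T^t(u,u';N)\le C(u+1)(u'+1)t^{-2}$.
If $t\to\infty$ with $u,u'$ fixed, $N-2t\rho(y)$ bounded and $N\equiv u+u'\bmod 2$, then
\[
T^t(u,u';N)\sim\frac{(q)_\infty^3\,\psi_uH_{u'}}{2\pi v^2(\mu y)_\infty^2\,t^2}.
\]

{\rm (iii)} $T^t(u,u')\le C(u+1)(u'+1)t^{-3/2}$.
The sum $\sum_uT^t(u,u')$ is at most $C(u'+1)t^{-1/2}$ and is asymptotic to
$H_{u'}/(\kappa\sqrt{\pi vt})$ for fixed $u'$.
\end{lemma}

Let $\bQ_L$ be $c_L\prod_{e\in\cE}(1-q^{m_e})\,\bP_L$ times the counting measure on the
trajectories of the queues $(e-1,e)$, $e\in\cE$.
The slots of line $k$ and the unused slots of these queues are called {\em sources}.
Let $\cB_R$ be the event that all sources lie at the sites $1,\ldots,R$.
Let $\bP^{(L)}$ be $\bP$ with fugacities $y^{(L)}_b$ such that
$L\rho(y_b^{(L)})=N_b+O(1)$, chosen equal whenever the $\rho_b$ are equal.

\begin{lemma}\label{le:loc}
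Let $I$ be an interval containing $[1,R]$.

{\rm (i)} For fixed $R$ and $I$, the law of the marked lines and the $M^{e-1,e}$ on $I$ under
$\bQ_L$ restricted to $\cB_R$ converges in total variation to the corresponding law under $\bQ$.

{\rm (ii)} If $|I|\le L$ and $E$ depends only on the marked lines $b>k$ on $I$, then
\[
\bQ_L(E\cap\cB_R)\le C|I|^C\,\bP^{(L)}(E)^{1/2}.
\]
Here $C$ is independent of $L,R,I,E$. The same bound holds for $\bQ$ and $\bP$.
\end{lemma}

\begin{lemma}\label{le:ren}
There are events $\cG_R$, depending only on the marked lines, with the following properties
for all large $L$ and all $R\le L$, and also on $\Z$.

{\rm (i)} On $\cG_R$ the minimal trajectories of all stable queues vanish at some bond $j\in[R/2,R)$.
This bond is read off from the marked lines on $[1,R]$, by the same rule on $\Z_L$ and on $\Z$.

{\rm (ii)} $\bQ_L(\cB_R\setminus\cG_R)$ and $\bQ(\cB_R\setminus\cG_R)$ are at most $C\re^{-c\sqrt R}$.
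\end{lemma}

The finiteness of the minimal trajectories under $\bQ$ follows from this by the Borel--Cantelli lemma
and translation invariance.

We next make two reductions that are valid for arbitrary blocks.
Let $\bW'_L$ be the restriction of $\bW_L$ to the solutions in which every stable queue is minimal.
The critical queues form separate networks, one on each {\em group} of lines with a common value of $\rho_b$.
Any solutions of these networks, completed by minimal stable trajectories, form a solution of the whole network.
Indeed, by induction on $b$ the arrivals of a stable queue $(a,b)$ are at most those of $(a+1,b)$,
so its minimal trajectory lies below $M^{a+1,b}$.
Thus the mass of $\bW'_L$ is the product (\ref{mass}) restricted to the critical pairs.
This product $w$ does not depend on $L$, and the other factors in (\ref{mass}) are $1+O(\re^{-cL})$.
Hence $\bW_L-\bW_L'$ has mass $O(\re^{-cL})$.
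Since $c_L$ grows polynomially, Theorem \ref{th:KO} and (\ref{trW}) give, uniformly in the event $O$,
\begin{equation}\label{red}
c_L\PP_L(O)=w^{-1}c_L\bW'_L(\mathrm{output}\in O)+O(\re^{-cL}).
\end{equation}

The second reduction locates the sources.
Let $a$ be a defect class and $a^*$ the largest class of its block.
Let $\beta_i$ count the class $a$ slots at site $i$ of line $a^*$.
Let $\Theta_i\ge0$ be the total class $a$ content at the bond $i$ of the lines $b>a^*$.
It involves stable queues only, and
\begin{equation}\label{cons}
\Theta_{i-1}=\Theta_i+\beta_i-\sigma_{i,a}.
\end{equation}
Suppose that $\cD(\bar d)$ and $\cG_R$ hold with $R\ge2s$, and let $j$ be the bond of Lemma \ref{le:ren}.
Then $\Theta_j=0$, and (\ref{cons}) forces
\begin{equation}\label{van}
\beta_i=\Theta_i=0\qquad(j<i\le L).
\end{equation}
In particular $\cB_{R-1}$ holds.
Since $\cB_L$ always holds, considering the least $R'\ge R$ for which $\cB_{R'}$ holds gives
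\begin{equation}\label{incl}
\cD(\bar d)\setminus(\cB_R\cap\cG_R)\subset\bigcup_{R'\ge R}(\cB_{R'}\setminus\cG_{R'})\qquad(R\ge2s).
\end{equation}

The same inclusion holds on $\Z$ for a reduced system.
To the right of all sources, the minimal queues $(a-1,b)$ and $(a,b)$ with $b>a$ have the same arrivals,
so they coincide.
Hence $\Theta_i=\sum_{r>i}(\beta_r-\sigma_{r,a})\ge0$.
On $\cD(d)$ it follows that all sources lie at positive sites, that there is no defect outside $[1,s]$,
and that $\Theta_i=0$ for $i\le0$. So some $\cB_{R'}$ holds, and the argument above applies.

\subsection{Proof of Theorem \ref{th:main} for reduced systems}
Here $w^{-1}c_L\bW'_L=\bQ_L$.
Let $E$ be an event depending on the output in $[-r,r]$, where $r\ge s$, and take $R\ge2r$.
On $\cB_R\cap\cG_R$ this output is obtained by starting the stable queues empty at the bond $j$ of
Lemma \ref{le:ren}.
So there $E\cap\cD(d)$ coincides with an event $E_R$ depending only on the marked lines and the
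$M^{e-1,e}$ on $[-r,R]$. The event $E_R$ is the same on $\Z_L$ and on $\Z$.
By (\ref{incl}) and Lemma \ref{le:ren}(ii),
\[
|\bQ_L(E\cap\cD(d))-\bQ_L(E_R\cap\cB_R)|\le C\re^{-c\sqrt R},
\]
and likewise for $\bQ$. In particular $\bQ(\cD(d))<\infty$.
Let $L\to\infty$ using Lemma \ref{le:loc}(i), and then let $R\to\infty$.
With (\ref{red}) this proves (\ref{main}) for $F={\bf 1}_E$.

For a fixed site $i$, apply (\ref{incl}) with $R=\min(t,L)$ and Lemma \ref{le:loc}(ii).
This gives $\bQ_L(\cD(d),\,|\sigma_i|>t)\le C\re^{-c\sqrt t}$, and likewise for $\bQ$.
Moreover $|\sigma_i|=O(L)$ on the ring, so the error in (\ref{red}) remains negligible.
Hence (\ref{main}) extends to $F$ of polynomial growth.

It remains to show $\bQ(\cD(d))>0$.
Take $J=s+n+1$ and restrict to $\cB_J$.
By (Q1)--(Q3), given the data to the right of the bond $J$, every choice of marked lines on $[1,J]$
with the right numbers of sources has positive weight.
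By choosing its mark, a slot of line $b$ can be given the class $b$ or any class whose content is positive.
Create the $m_a$ defects of each class $a<n$ in line $a$ at site $J$.
Pass them up by one line per site until they are in the content of line $n$.
Then place slots in line $n$ at the sites $1,\ldots,s$ with the classes prescribed by $d$.
This choice lies in $\cD(d)$. \qed

\subsection{Proof of Theorem \ref{th:main} in general}
Let $E$ be a local event for the bulk.
By merging, $\PP_L(E\cap\cD(\bar d))$ is a probability in the reduced system. So it suffices to prove
\begin{equation}\label{goal}
c_L\bigl(\PP_L(E\cap\cD(d))-\cM(d)\PP_L(E\cap\cD(\bar d))\bigr)\to0 .
\end{equation}
Unbounded $F$ are then covered because $\cD(d)\subset\cD(\bar d)$.
Let $\cA_R$ be the event that, for every block $B$ with largest class $e$ (including $e=k$),
\begin{itemize}
\item[(a)] the slots of line $e$ with class in $B$ lie in $[1,R]$, and the lines $b>e$ have no content of
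class in $B$ at the bonds $R,\ldots,L$;
\item[(b)] line $e-1$ has no slot with class in $B$ in $[1,R]$.
\end{itemize}
Condition (b) is empty if $B=\{e\}$.
We show that $\cA_R$ is typical, and that on $\cA_R$ the factorization in (\ref{goal}) is exact.

\smallskip
{\em Step 1: comparison with $\bQ_L$.}
For any event $O$ depending on the marked lines,
\begin{equation}\label{CS}
c_L\bW'_L(O\cap\cB_R)\le CR^C\,\bQ_L(O\cap\cB_R)^{1/2}.
\end{equation}
To see this, let $\cN$ be the product of the numbers of trajectories of all critical queues.
By Lemma \ref{le:one} it is a function of the marked lines, and its moments given the slot numbers are bounded.
The left side of (\ref{CS}) is at most $C\int_{O\cap\cB_R}\cN d\bQ_L$.
The integral $\int_{\cB_R}\cN^2d\bQ_L$ factorizes over the groups.
The group $\{1,\ldots,k\}$ contributes at most $CR^{N_k}$.
For a group containing $e\in\cE$, bound the indicator of $\cB_R$ by the number of its sources in $[1,R]$.
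By rotation invariance this number may be replaced by $m_eR/L$, which cancels one factor $L$ of $c_L$.
The Cauchy--Schwarz inequality now gives (\ref{CS}).

\smallskip
{\em Step 2: $\cA_R$ is typical.} We claim that
\begin{equation}\label{typ}
\limsup_{L\to\infty}c_L\bW_L(\cD(\bar d)\setminus\cA_R)\le C\re^{-c\sqrt R}.
\end{equation}
We may replace $\bW_L$ by $\bW_L'$.
By (\ref{incl}), (\ref{CS}) and Lemma \ref{le:ren}(ii) we may assume $\cB_R\cap\cG_R$.
Then (a) holds by (\ref{van}).
For the lower block, (b) fails only if line $k-1$ has a slot in $[1,R]$.
This is negligible by (\ref{CS}), Lemma \ref{le:loc}(i) and (Q1).

Now let $B=\{b+1,\ldots,e\}$ be an upper block with $e\ge b+2$.
Condition (b) fails when the queue $(b,e-1)$ leaves a slot in $[1,R]$ unused.
The arrivals of this queue fall short of $S^{e-2}$ by the constant $N_{e-2}-N_b$ in total.
So for $R\le t\le L$ its length at that slot is at least $S^{e-2}(R,t]-S^{e-1}(0,t]-C$,
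and this cannot exceed the mark.
Let $V$ be the sum of the slot numbers and marks on $[1,R]$.
For every fixed $J>R$, failure of (b) thus implies the local event
\[
O_J=\bigl\{S^{e-2}(R,t]-S^{e-1}(R,t]\le V+C\;\text{ for }R\le t\le J\bigr\}.
\]
By (\ref{CS}) and Lemma \ref{le:loc}(i), it suffices to show that $\bQ(O_J\cap\cB_R)\to0$ as $J\to\infty$.

Write $M=M^{e-1,e}$. Fix the data on $[1,R]$, the length $M_R$, and $S^{e-2},S^e$ on $(R,J]$.
By (Q2), the density of $(S_i^{e-1})_{R<i\le J}$ relative to $\bP$ is proportional to
\[
\psi_{M_J}\prod_{R<i\le J}\frac{(q)_{M_i}}{(q)_{M_i-S^e_i}},\qquad
M_i=M_R+S^e(R,i]-S^{e-1}(R,i],
\]
read as $0$ if some $M_i<S_i^e$.
This is nonincreasing in each $S^{e-1}_i$, whereas $O_J$ is an increasing event in these variables.
Under a product measure, an increasing and a decreasing function are nonpositively correlated \cite{Ha}.
So the conditional probability of $O_J$ is at most its value for independent $S_i^{e-1}$ of law $\pi_{y_e}$.
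Now average over $S^{e-2}$, which is independent and has the same law by (Q3).
We obtain the probability that a symmetric nondegenerate random walk stays below $V+C$ for $J-R$ steps,
and this tends to $0$.
Since $\bQ(\cB_R)<\infty$, dominated convergence proves (\ref{typ}).

\smallskip
{\em Step 3: the classes within a block.}
Integrate out the marks in $\bW_L$.
As in Proposition \ref{pr:queue}, a solution then has one factor for each class $a$ and line $b>a$,
namely a product of terms $1-q^u$ and $q^u$ over the slots of classes $\ge a$.
Fix a block $B$ with largest class $e$.
Condition on the whole solution except for the following data:
the contents of the classes of $B$ in line $e$, and the subdivision into classes of the $B$-slots
in the lines $b\ge e$ and of the $B$-contents in the lines $b>e$.
The conditioning determines $\cA_R$, $E$, $\cD(\bar d)$ and the output of the other blocks.
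Only the factors with $a\in B$ and $b\ge e$ depend on the remaining data. Assume $\cA_R$.

Read the classes of the $B$-slots of a line from left to right as a word $x_1x_2\cdots$.
The {\em Mallows law} on words with given letter multiplicities has weight
$q^{\#\{i<j\,:\,x_i<x_j\}}$. Its normalization for multiplicities $\alpha$ is $[\alpha]$.
In line $e$, by (a) and (b), a class $a\in B\setminus\{e\}$ meets all its slots inside $[1,R]$ and
has all its arrivals outside.
Its factor, summed over contents, is therefore $\Tr(\bb^{m_a}W)$.
Here $W$ is obtained from the word by deleting the letters below $a$ and writing
$\bc$ for $a$ and $\bk$ for larger letters.
Since $\bc\bk=q\bk\bc$, this trace is a constant times $q^{\#\{i<j\,:\,x_i=a<x_j\}}$.
So line $e$ gives the word the Mallows weight.

In a line $b>e$, the $B$-content $\alpha=(\alpha_a)_{a\in B}$ is zero at the bonds $R$ and $0$.
A slot of class above $B$ contributes the fixed factor $q^{|\alpha|}$.
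A slot of class $a\in B$ contributes the fixed factor $1-q^{|\alpha|}$ times
\[
q^{\sum_{a'<a}\alpha_{a'}}\frac{1-q^{\alpha_a}}{1-q^{|\alpha|}} .
\]
This is the probability that a Mallows word with multiplicities $\alpha$ ends with $a$.
So the word of line $b$ arises from that of line $b-1$ by a Markov kernel.

This kernel preserves the Mallows law.
At any stage, write in a row the letters still to arrive, then the current content in Mallows random order,
then the letters already served.
The row has the Mallows law initially.
Arrivals enlarge and reorder the middle part.
This preserves the law, because a contiguous subword of a Mallows word is Mallows given the rest.
A service can be realized by passing the last letter of the middle part to the right part,
which does not change the row.
At the end the row is the word of line $b$.

Hence the word of line $n$ is Mallows.
Summing over the orders within each site gives the factor of $B$ in $\cM(d)$.
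Treating the blocks one after another, we get
\[
\bW_L(E\cap\cD(d)\cap\cA_R)=\cM(d)\,\bW_L(E\cap\cD(\bar d)\cap\cA_R).
\]
Together with (\ref{typ}) this proves (\ref{goal}). \qed

\subsection{Proof of Theorem \ref{th:low} and Proposition \ref{pr:sum}}
By Theorem \ref{th:main} we may take $k=1$.
Under $\bQ$ put $d^b=D^{1,b}$ and $U^b=S^b-d^b$, so that $d^1=S^1$ has weight $\prod_ig_{d^1_i}$.
On $\cD(d)$ we have $d^n=d$, and each $M^{1,b}_i$ vanishes for $i\le0$ and for large $i$.

Consider one site of the queue $(1,b)$, with $y=y_b$.
Suppose that it is entered with length $M$, has $d$ used slots, $U$ unused slots and $d'$ arrivals,
and is left with length $M'$.
Put $u=M-d=M'-d'$ and $\tau_y(j)=y^j(q)_j/(\mu y)_j$. Then
\begin{equation}\label{burke}
g_{d'}\cdot\pi_y(d+U)\binom{d+U}{d}_{\!q}q^{uU}\frac{(q)_M}{(q)_u}
=g_d\cdot\phi(d'|M')\,\pi_{q^uy,\,q^d\mu}(U)\,\frac{\tau_y(M)}{\tau_y(M')},
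\end{equation}
because both sides equal
$g_dg_{d'}y^d\frac{(q)_M(y)_u}{(q)_u(\mu y)_M}\pi_{q^uy,\,q^d\mu}(U)$.
This is a time reversal in the spirit of Burke \cite{Bu}.
The left side is $g_{d'}$ times the probability of the step of the queue.
In the product over all sites the factors $\tau_y$ cancel.
So $\prod_ig_{d_i^{b-1}}$ times the law of $(d^b,U^b)$ given $d^{b-1}$ equals
$\prod_ig_{d_i^b}$ times the law of $(d^{b-1},U^b)=\Gamma_{y_b}(d^b)$.

Applying this for $b=2,\ldots,n$ shows that $\bQ(\cD(d))=\prod_ig_{d_i}$ and that the $U^b$ have the
stated conditional law.
The overshoots at the slots counted by $U^b$ are new random marks.
The differences $M^{a,b}-M^{1,b}$ are trajectories for the network with these marked lines.
They are minimal, since $M^{1,b}$ vanishes far to the right.
This proves the first assertion of Theorem \ref{th:low}.
The second follows from the case $n=2$, after erasing the classes above $a$ and merging $2,\ldots,a$.

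By (\ref{burke}), the probability of given values of $(d',U)$ on $[1,R]$ in $\Gamma_y(d)$ is
$\tau_y(M_R)^{-1}\prod_{i=1}^R\pi_y(S_i)$ times a factor independent of $y$.
Comparing the fugacities $y$ and $zy$ gives (\ref{gf}), which extends analytically to complex $z$ near $1$.
After the site $s$, the transition matrix of $M$ at fugacity $zy$ on its finitely many nonzero states
is triangular with diagonal entries $(zy)_u/(\mu zy)_u$.
Their moduli are less than $1$ for $z$ near $1$.
So the last factor in (\ref{gf}) is $1+O(\re^{-cR})$ uniformly there.
Cauchy's estimates give the claim on cumulants. \qed

\subsection{Proof of Theorem \ref{th:up}}
Formula (\ref{upmp}) is (\ref{main}) with the marks and line $1$ summed out in (Q2),
since $\langle\psi|u\rangle=H_u$.

Outside $[1,s]$ we have $\sigma_{r,1}=S^2_r$.
By (Q2), given $M_0=u'$, the mean of $S^2_{-t}-\rho$ is
\[
\frac1{H_{u'}}\sum_uT^t(u,u')\,\delta_u,\qquad
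\delta_u=E\Bigl[(S-\rho)\,{\bf 1}_{S\le u}\frac{(q)_u}{(q)_{u-S}}H_{u-S+A}\Bigr],
\]
where $A$ and $S$ are independent of law $\pi_y$.
They have exponential tails, so Lemma \ref{le:T}(i) gives $\delta_u=-\kappa v+O(\re^{-cu})$.
By Lemma \ref{le:T}(iii) and $H_{u'}\ge c(u'+1)$, the mean above times $\sqrt t$ is bounded uniformly in $u'$
and tends to $-\sqrt{v/\pi}$.
Averaging over $u'$ proves (\ref{alg}) for $r\to-\infty$.

For the right side use $\langle u'|\bb^A\bc^S|u\rangle=\langle u|\bb^S\bc^A|u'\rangle$.
It shows that $M_s,M_{s+1},\ldots$ is the same Markov chain with the roles of $A$ and $S$ exchanged.
This replaces $-\kappa v$ by $\kappa v$. \qed

\section{Discussion}\label{sec7}

The effect of defects depends on where their classes stand relative to the bulk classes.
Defects below the bulk enter only stable queues.
If there are no other defects, they disturb the densities on one side only and over a finite correlation length.
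Defects above a bulk class are the unused slots of a critical queue.
This binds them to each other and produces the algebraic profile (\ref{alg}).
Theorem \ref{th:main} shows how any number of such blocks combine.

We have not treated classes of intermediate size $1\ll m_a\ll L$, nor site dependent parameters $\mu_i$.
By Theorem \ref{th:low}, each partial sum of bulk classes has its defect-free law to the left of a lower block.
We have not decided whether the same is true of their joint law when there are several bulk classes.

\appendix
\section{Proof of Lemmas \ref{le:T}, \ref{le:loc} and \ref{le:ren}}\label{app}

\begin{proof}[Proof of Lemma \ref{le:T}]
The continuous big $q$-Hermite polynomials $H_u(\theta;a)$ have the generating function and
orthogonality relation \cite[Sec.~14.18]{KLS}
\begin{gather*}
\Psi_a(z):=\frac{(az)_\infty}{(\re^{\ri\theta}z)_\infty(\re^{-\ri\theta}z)_\infty}
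=\sum_{u\ge0}\frac{H_u(\theta;a)}{(q)_u}z^u,\\
\int_0^\pi H_u(\theta;a)H_{u'}(\theta;a)\,\omega_a(\theta)\,d\theta=(q)_u\delta_{u,u'},\qquad
\omega_a(\theta)=\frac{(q)_\infty(\re^{2\ri\theta})_\infty(\re^{-2\ri\theta})_\infty}
{2\pi(a\re^{\ri\theta})_\infty(a\re^{-\ri\theta})_\infty}.
\end{gather*}
The latter extends from real to complex $|a|<1$ by analyticity.
The function $\Psi_a$ is $(1-2z\cos\theta+z^2)^{-1}$ times a function that is analytic and
uniformly bounded in $|z|\le q^{-1/2}$.
Hence $|H_u(\theta;a)|\le C(u+1)$.
Since $H_u=H_u(0;\mu y)$, the double pole at $z=1$ gives the expansion in (i).
The series $(1-z)\sum_u\psi_uz^u=(qz)_\infty^{-1}\cdot(\mu yz)_\infty/(z)_\infty$ has positive coefficients,
so $\psi_u$ is positive and increasing.

Identify $|u\rangle$ with $z^u$. Then $\bb$ is multiplication by $z$ and $\bc f(z)=(f(z)-f(qz))/z$.
In the norm $\sup_u|f_u|/(u+1)$ on coefficients, $\|\bb^j\|\le1$ and $\|\bc^j\|\le j+1$.
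So all series below converge absolutely for complex $|y|<1$.
A direct calculation gives $\bc\Psi_a=(2\cos\theta-a-z)\Psi_{qa}$, and hence
\[
(1-a\bc)\Psi_a=(1-a\re^{\ri\theta})(1-a\re^{-\ri\theta})\Psi_{qa}.
\]
By iteration, $(a\bc)_\infty\Psi_a=(a\re^{\ri\theta})_\infty(a\re^{-\ri\theta})_\infty\Psi_0$.
Use this for $a=\mu y$ and $a=y$, together with $\Lambda(y\bb)\Psi_y=\Psi_{\mu y}$. We obtain
\[
\Lambda(y\bb)\Lambda(y\bc)\Psi_{\mu y}=\Lambda(y\re^{\ri\theta})\Lambda(y\re^{-\ri\theta})\Psi_{\mu y}.
\]
At $\theta=0$ this is the first relation in (\ref{inv}).
The second follows because $(q)_uT(u,u')$ is symmetric.

Let $\chi(\zeta)=\Lambda(y\re^{\ri\zeta})/\Lambda(y)$ be the characteristic function of $\pi_y$.
Replace $y$ by $y\re^{\ri\zeta}$ in the eigenvalue equation and use orthogonality.
With $a=\mu y\re^{\ri\zeta}$ this gives
\begin{equation}\label{spec}
\sum_N\re^{\ri N\zeta}\,T^t(u,u';N)=\int_0^\pi\frac{H_u(\theta;a)H_{u'}(\theta;a)}{(q)_u}
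\chi(\zeta+\theta)^t\chi(\zeta-\theta)^t\,\omega_a(\theta)\,d\theta .
\end{equation}
Invert this Fourier series.
Under $(\theta,\zeta)\mapsto(\pi-\theta,\zeta+\pi)$ the resulting integrand is multiplied by $(-1)^{N+u+u'}$.
So the double integral is zero for odd $N+u+u'$, and otherwise twice the integral over
$0\le\theta\le\pi/2$, $|\zeta|\le\pi$.
In this region $|\chi(\zeta+\theta)\chi(\zeta-\theta)|\le\re^{-c(\zeta^2+\theta^2)}$ and
$|\omega_a|\le C\theta^2$, which gives the bound in (ii).
Rescale both variables by $t^{-1/2}$. By dominated convergence,
\[
t^2T^t(u,u';N)\to\frac{2\psi_uH_{u'}}{2\pi}\,\frac{(q)_\infty^3}{2\pi(\mu y)_\infty^2}
\int_{-\infty}^\infty\!\int_0^\infty4\theta^2\re^{-v(\zeta^2+\theta^2)}\,d\theta\,d\zeta .
\]
The double integral equals $\pi/v^2$, and (ii) follows.

The first bound in (iii) follows from (\ref{spec}) at $\zeta=0$.
Multiply that formula by $z^u$, sum over $u$, and let $z\uparrow1$.
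Since $|1-z\re^{\ri\theta}|\ge|\sin\theta|$, the product $\Psi_{\mu y}(z)\omega_{\mu y}$ stays bounded. Hence
\[
\sum_uT^t(u,u')=\int_0^\pi\Psi_{\mu y}(1)\,\omega_{\mu y}(\theta)\,H_{u'}(\theta;\mu y)\,|\chi(\theta)|^{2t}d\theta .
\]
As $\theta\to0$, $\Psi_{\mu y}(1)\omega_{\mu y}(\theta)$ tends to $2/(\pi\kappa)$.
The same rescaling gives the rest of (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:loc}]
The measure $\bQ_L$ is a product over single lines and pairs $(e-1,e)$.
With the factor $Z_L(N_k)$, line $k$ has exactly the weight in (Q1), and its mass on $\cB_R$ is at most $CR^{N_k}$.
A line $b<k$ has a slot in $I$ with probability at most $N_b|I|/L$.

A line $b>k$ has the law $\bP^{(L)}$ conditioned on $|S^b|=N_b$.
By the local limit theorem, which is uniform for fugacities in compact subsets of $(0,1)$,
this condition has probability $p_b\sim(2\pi v(y_b)L)^{-1/2}$.
Suppose that $I=(i,j]$ has at most $L/2$ sites.
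By the same theorem, the density on $I$ of a single line relative to $\bP^{(L)}$ is bounded,
and it tends to $1$ pointwise for fixed $I$.
For a pair, on the event that $m_e$ slots in $I$ are unused, the marked lines on $I$ and $M_j$ have density
\[
\frac{(1-q^{m_e})L}{p_{e-1}p_e}\,T^{L-|I|}(M_j,M_i;N),\qquad
N=N_{e-1}+N_e-S^{e-1}(i,j]-S^e(i,j].
\]
Indeed, closing the trajectory forces $|S^e|-|S^{e-1}|=m_e$, so fixing $N$ fixes both totals.
Also $N\equiv M_i+M_j\bmod2$.
By Lemma \ref{le:T}(ii) this density tends to $C_eH_{M_i}\psi_{M_j}$ and is at most $C(M_i+1)(M_j+1)$.

Let $V$ be the sum of the slot numbers and marks of the lines $b>k$ on $I$.
Since some slot in $I$ is unused, $M_i,M_j\le V$.
So the joint density, summed over the values $M_j$ for all pairs, is at most $C(V+1)^{3p}$.
Dominated convergence gives (i), and the Cauchy--Schwarz inequality gives (ii).

If $|I|>L/2$, use instead $c_L\le CL^C$ and $\bP_L\le CL^{n/2}\bP^{(L)}$ on the lines $b>k$.
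Each queue $(e-1,e)$ has at most $V+1$ trajectories, with $V$ now taken over the whole ring.
Again Cauchy--Schwarz gives (ii). The bound for $\bQ$ follows from (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:ren}]
Let $a^*$ be the largest index with $\rho_{a^*}=\rho_a$.
Since $D^{a,a^*}\le S^{a^*}$, monotonicity gives $M^{a,b}\le M^{a^*,b}$ for $b>a^*$.
So it suffices to treat the queues $(a,b)$ with $a=a^*$, which depend only on the marked lines.

Take $\varepsilon>0$ and an integer $K>N_k$.
Call the bond $j$ {\em regular} if, for all $b>k$ and $t\ge1$,
\begin{equation}\label{reg}
|S^b(j,j+t]-\rho_bt|\le\varepsilon t+K,\qquad \xi^b_{j+t}\le\varepsilon t+K .
\end{equation}
Here $\xi^b_i$ is the largest mark at site $i$ of line $b$, or $0$ if there is none.
On a large ring $|N_b/L-\rho_b|\le\varepsilon$, so it is enough to require (\ref{reg}) for $t\le L$.
The first inequality holds automatically for $b=k$.

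We claim that, for small $\varepsilon$, all stable queues have length at most $C_0K$ at a regular bond,
with an integer $C_0$ independent of $K$.
Take $j=0$, and suppose that the arrivals of $(a,b)$ satisfy
$|A(0,t]-\rho_at|\le C_1(\varepsilon t+K)$ for all $t\ge0$.
This is true with $C_1=1$ for $b=a+1$.
Start the queue empty at the bond $J$.
For $0\le i<J$, let $t$ be the least site in $(i,J]$ with an unused slot, or $t=J$ if there is none. Then
\begin{align*}
M_i&\le\xi^b_t+A(i,t]-S^b(i,t-1]\\
&\le\rho_b-(\rho_b-\rho_a)(t-i)+(2C_1+3)(\varepsilon t+K)
\le(\rho_b+2C_1+3)(\varepsilon i+K),
\end{align*}
provided $(2C_1+3)\varepsilon\le\rho_b-\rho_a$.
This bound passes to the minimal trajectory.
Since $D(0,t]=A(0,t]+M_t-M_0$, the arrivals of $(a,b+1)$ satisfy the hypothesis with a larger $C_1$.
The finitely many constants obtained depend only on the densities. So we can fix $\varepsilon$, and the claim follows.

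Next consider the following {\em pattern} immediately to the left of a regular bond.
Going leftwards, there are consecutive stretches of $bC_0K$ sites for $b=k+1,\ldots,n$.
In stretch $b$, line $b$ has one slot of mark $0$ at each site, and the other lines above $k$ have no slots.
Suppose that line $k$ has no slot in the pattern.
A stable queue $(a,b)$ then enters stretch $b$ with length at most $C_0K+(b-1)C_0K$.
It is emptied there and has no further arrivals within the pattern.
So all stable queues are empty at the left end of the pattern.

Under $\bP$, and under $\bP^{(L)}$ for large $L$, the exponential Chebyshev inequality shows that
(\ref{reg}) fails at a given $t$ with probability at most $C\re^{-c(t+K)}$.
Fix $K$ so that these probabilities sum to at most $1/2$.
For large $R$, choose at least $c\sqrt R$ disjoint intervals in $(R/2+1,R]$.
Each has a distinguished bond, with room for the pattern on its left and for $\lceil\sqrt R\rceil$ sites on its right.
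Call an interval {\em good} if the pattern occurs and (\ref{reg}) holds at its bond for $t\le\sqrt R$.
These events are independent, and their probabilities are bounded below.

Let $\cG_R$ be the event that more than $N_k$ intervals are good and that (\ref{reg}) holds at all
distinguished bonds for all $t>\sqrt R$. For small $R$ let $\cG_R$ be empty.
On $\cG_R$, the leftmost good interval containing no slot of line $k$ gives (i).
The first requirement of $\cG_R$ concerns $[1,R]$ and fails with probability at most $C\re^{-c\sqrt R}$.
A failure of the second at a given bond and a given $t$ concerns an interval of at most $R+t$ sites containing $[1,R]$.
Hence Lemma \ref{le:loc}(ii) bounds both measures in (ii) by
\[
CR^C\re^{-c\sqrt R}+CR\sum_{t>\sqrt R}(R+t)^C\re^{-ct},
\]
which is at most $C\re^{-c\sqrt R}$ after decreasing $c$.
\end{proof}

\end{document}
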